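\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theo}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{remark}[defn]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Kb}{\overline{\mathcal K}}

\begin{document}
\title{\bf Tight neighborly triangulations with a fixed first Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} {\small A closed triangulated $d$-manifold is tight neighborly if equality holds in the bound $\binom{f_0-d-1}{2}\ge\binom{d+2}{2}\beta_1$. Singh proved that this cannot happen with $\beta_1=2$. We show that the only possibility with $2\le\beta_1\le4$ is $(d,f_0,\beta_1)=(4,15,3)$. We also show that such non-existence results cannot continue indefinitely. For every sufficiently large $\beta_1$ and every $d\ge2\beta_1$, the least $f_0$ allowed by the bound is attained. In particular, every large non-square integer is the first Betti number of tight neighborly triangulations in infinitely many dimensions.}

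\bigskip
\noindent{\small{\em MSC\,:} 57Q15, 05E45.

\noindent{\em Keywords\,:} Tight neighborly triangulation; Stacked manifold; Minimal triangulation.}

\section*{Introduction}

Let $M$ be a closed connected triangulated $d$-manifold, $d\ge3$, with $f_0$ vertices, and put $\beta_1=\beta_1(M;\ZZ_2)$. Building on work of Novik and Swartz \cite{NS}, Lutz, Sulanke and Swartz \cite{LSS} proved that
\begin{equation}\label{lss}
\binom{f_0-d-1}{2}\ge\binom{d+2}{2}\beta_1,
\end{equation}
and called $M$ \emph{tight neighborly} when equality holds. Besides the boundary of a simplex, examples in every dimension include
\begin{itemize}
\item those of K\"uhnel \cite{Ku}, with $\beta_1=1$, and
\item those of Datta and Singh \cite{DS} and of Burton, Datta, Singh and Spreer \cite{BDSS}, with $\beta_1=d^2+5d+6$.
\end{itemize}
Further examples are known in low dimensions \cite{BDSS,Da}, among them $15$-vertex $4$-manifolds with $\beta_1=3$ \cite{BD1,Si2}.

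For fixed $\beta_1$, equality in (\ref{lss}) is the Pell-type equation
\begin{equation}\label{pell}
(2f_0-2d-3)^2-\beta_1(2d+3)^2=1-\beta_1,
\end{equation}
which has solutions with arbitrarily large $d$ whenever $\beta_1$ is not a square. Singh \cite{Si} proved that no solution with $\beta_1=2$ and $d\ge4$ is realized. To our knowledge, no other infinite family of solutions with fixed $\beta_1$ has been excluded, and no value $\beta_1\ge2$ was known to occur in infinitely many dimensions.

Theorem \ref{thmA} extends Singh's theorem to the range $2\le\beta_1\le4$, where the $15$-vertex examples turn out to have the only possible parameters. It is then natural to expect that each $\beta_1\ge2$ occurs in only finitely many dimensions. Theorem \ref{thmB} shows that this is false for all but finitely many non-square values of $\beta_1$. It determines the minimum number of vertices of a $d$-manifold with given large $\beta_1$ for every $d\ge2\beta_1$.

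\section{Preliminaries}

We write $[a,b]$ for an interval of integers, and $\sigma-x$ for $\sigma\setminus\{x\}$. In a pure complex $N$, a \emph{ridge} is a face of codimension one. It is \emph{free} if it lies in exactly one facet. The \emph{dual graph} $\Lambda(N)$ has the facets as vertices, two being adjacent when they share a ridge. The complex is \emph{neighborly} if any two vertices form an edge.

A \emph{stacked ball} is obtained from a simplex by repeatedly coning a new vertex over a free ridge. Its boundary is a \emph{stacked sphere}. Walkup's class $\mathcal K(d)$ consists of the $d$-dimensional complexes whose vertex links are stacked spheres. The class $\Kb(d+1)$ consists of the $(d+1)$-dimensional complexes whose vertex links, or equivalently vertex stars, are stacked balls. If $N\in\Kb(d+1)$, then $\partial N\in\mathcal K(d)$, and $N$ and $\partial N$ have the same $(d-1)$-skeleton.

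\begin{prop}[Kalai \cite{Ka}]\label{kalai}
For $d\ge4$, a connected member of $\mathcal K(d)$ triangulates a connected sum of $\beta_1$ bundles over $S^1$ with fiber $S^{d-1}$.
\end{prop}

\begin{prop}[\cite{NS,BD2} for $d\ge4$; \cite{Ba,Mu} for $d=3$]\label{fill}
A tight neighborly triangulated $d$-manifold is the boundary of a neighborly member of $\Kb(d+1)$.
\end{prop}

\begin{prop}[Singh {\cite[Section 2]{Si}}]\label{singh}
Let $d\ge3$ and let $N\in\Kb(d+1)$ be neighborly, with $n\ge2d+4$ vertices.
\begin{enumerate}[\rm(a)]
\item $\Lambda(N)$ is $2$-connected. It has $n(n-d-1)/(d+2)$ vertices and $n(n-d-2)/(d+1)$ edges.
\item The facets containing a vertex $x$ induce a tree $T_x$ with $n-d-2$ edges.
\item If the internal vertices of a path $u_0\dots u_r$ in $\Lambda(N)$ have degree two, then the elements of the singletons $u_{i-1}\setminus u_i$ are distinct and belong to $u_0$.
\item Every vertex of $N$ lies in a facet of degree at least three in $\Lambda(N)$.
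\end{enumerate}
\end{prop}

\begin{prop}[Graham and Spencer \cite{GS}]\label{gs}
For every $k$ there is a prime $q\equiv3\pmod4$ such that, for any integers $\xi_1,\dots,\xi_k$, some integer $\zeta$ makes every $\xi_i-\zeta$ a nonzero square modulo $q$.
\end{prop}

We also use two standard facts \cite{Sc}. The edges of a regular bipartite multigraph split into perfect matchings (K\H onig). A real flow in a digraph with integral net inflows can be rounded, up or down on each arc, to an integral flow with the same net inflows.

\section{Non-existence for $2\le\beta_1\le4$}

\begin{theo}\label{thmA}
Let $M$ be a tight neighborly triangulated $d$-manifold with $d\ge3$ and $\beta_1\ge2$. Then
\[f_0\le(\beta_1-1)(d+6).\]
If moreover $\beta_1\le4$, then $(d,f_0,\beta_1)=(4,15,3)$.
\end{theo}

\begin{proof}[\bf Proof-Sketch]
Write $M=\partial N$, and call a facet of $N$ a \emph{branch facet} if its degree in $\Lambda(N)$ is at least three. Singh's argument uses that every vertex lies in a branch facet, which gives $f_0\le2(\beta_1-1)(d+2)$. We show that, with few exceptions, a vertex lies in two branch facets or in one of degree at least four. This gains a factor of two as $d\to\infty$.
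\end{proof}

In the next two lemmas $N$ is as in Proposition \ref{singh}. When an edge of $\Lambda(N)$ is traversed from $u$ to $v$, the vertex in $u\setminus v$ \emph{leaves} and the vertex in $v\setminus u$ \emph{enters}. The first lemma is an observation of Singh (see \cite[Section 3]{BDSS}).

\begin{lemma}\label{enter}
Let $z$ be a vertex of a facet $\sigma$, and direct $T_z$ away from $\sigma$. Then each vertex outside $\sigma$ enters along exactly one edge of $T_z$, and no vertex of $\sigma$ enters.
\end{lemma}

\begin{proof}
Each of the $n-d-2$ vertices outside $\sigma$ lies in a facet with $z$, so it enters at least once. There are only $n-d-2$ edges.
\end{proof}

\begin{lemma}\label{four}
Let $\sigma$ be a facet of degree three, and let $Z$ be the set of vertices of $\sigma$ that lie in no other branch facet. Then $|Z|\le4$.
\end{lemma}

\begin{proof}
Let $P_1,P_2,P_3$ be the paths that start at $\sigma$ and run through facets of degree two until they reach a branch facet. By $2$-connectedness, none ends at $\sigma$. Let $\ell_i$ be the length of $P_i$. For $z\in\sigma$, let $t_i(z)$ be the length of the longest initial segment of $P_i$ contained in $T_z$, and let $Y_i(z)$ be the set of vertices entering along this segment. By Lemma \ref{enter}, the three sets $Y_i(z)$ are disjoint and $|Y_i(z)|=t_i(z)$.

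If $t_i(z)<\ell_i$ for all $i$, then $T_z$ is the union of the three segments. In that case the sets $Y_i(z)$ partition the complement of $\sigma$, and
\begin{equation}\label{sum}
t_1(z)+t_2(z)+t_3(z)=n-d-2 .
\end{equation}
This applies to every element of $Z$.

Take distinct $x,x'\in Z$. Only one vertex leaves along an edge, so $t_i(x)\ne t_i(x')$ for all $i$. By (\ref{sum}), after renaming we may assume that
\[t_1(x')>t_1(x),\qquad t_2(x')<t_2(x),\qquad t_3(x')<t_3(x).\]
We claim that $x'$ leaves along the last edge of $P_1$.

Suppose not, and let $z$ be the vertex that leaves $P_1$ immediately after $x'$. By Proposition \ref{singh}(c), $z\in\sigma$ and $t_1(z)=t_1(x')+1<\ell_1$. Let $y$ enter along edge number $t_2(x')+1$ of $P_2$. Then $y\in Y_2(x)\setminus Y_2(x')$. Since $Y_3(x')\subseteq Y_3(x)$, also $y\notin Y_3(x')$. Hence $y\in Y_1(x')\subseteq Y_1(z)$, so $y\notin Y_2(z)$ and $t_2(z)\le t_2(x')$. Equality would make $z$ and $x'$ leave along the same edge, so $t_2(z)<t_2(x')$. Similarly $t_3(z)<t_3(x')$. Now (\ref{sum}) applies to $z$, but its left side is smaller than for $x'$. This contradiction proves the claim.

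Thus, of any two elements of $Z$, one leaves along the last edge of some $P_i$. There are at most three such vertices, so $|Z|\le4$.
\end{proof}

\begin{proof}[\bf Proof (Theorem \ref{thmA})]
Put $n=f_0$. Equality in (\ref{lss}) gives $n\ge2d+4$. Take $N$ from Proposition \ref{fill}. By Proposition \ref{singh}(a),
\[\sum_\sigma(\deg\sigma-2)=\frac{2n(n-2d-3)}{(d+1)(d+2)}=2(\beta_1-1),\]
and all terms are nonnegative. Put $w(x)=\sum_{\sigma\ni x}(\deg\sigma-2)$. Then $w(x)\ge1$ by Proposition \ref{singh}(d). There are at most $2(\beta_1-1)$ facets of degree three, so by Lemma \ref{four} at most $8(\beta_1-1)$ vertices have $w(x)=1$. Therefore
\[2n-8(\beta_1-1)\le\sum_xw(x)=2(\beta_1-1)(d+2),\]
which is the stated inequality.

For $\beta_1=2$ it contradicts $n\ge2d+4$. For $\beta_1=4$, equation (\ref{pell}) would make $(4d+6)^2-3$ a square, which is impossible. For $\beta_1=3$, put $\mu=n-d-2$. Then $\mu\le d+10$ and $\mu(\mu+1)=3(d+1)(d+2)$, whence $d\le10$. For $d=3,\dots,10$ the right side equals $60$, $90$, $126$, $168$, $216$, $270$, $330$, $396$. Only $90$ is a product of consecutive integers, so $d=4$ and $n=15$.
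\end{proof}

\begin{remark}\rm
The exception occurs \cite{BD1,Si2}. The theorem excludes the rest of the infinite sequence of solutions with $\beta_1=3$, namely $(d,f_0)=(19,56)$, $(75,209)$, $(284,780),\dots$
\end{remark}

\section{Existence for large $\beta_1$}

\begin{theo}\label{thmB}
There is an absolute constant $\beta_0$ with the following property. Let $\beta\ge\beta_0$ and $d\ge2\beta$, and let $n\ge d+2$ be the least integer with $\binom{n-d-1}{2}\ge\binom{d+2}{2}\beta$. Then some connected sum of $\beta$ bundles over $S^1$ with fiber $S^{d-1}$ has an $n$-vertex triangulation in $\mathcal K(d)$.
\end{theo}

\begin{proof}[\bf Proof-Sketch]
We start with about $\sqrt\beta$ disjoint $(d+1)$-simplices, called hubs, and attach triangulated prisms between free ridges. The prisms create no vertices, and we must make them create almost every missing edge exactly once. We assign each missing edge to a hub containing one of its ends, so that the assignment satisfies a divisibility condition at every hub (Lemma \ref{prepare}). We then partition the vertices assigned to each hub into free ridges, and attach the prisms there (Lemma \ref{finish}).
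\end{proof}

Put $D=d+1$, and write
\[n=h(D+1)+r\quad(0\le r\le D),\qquad e=\binom{n-D}{2}-\beta\binom{D+1}{2}.\]
By minimality, $0\le e<n$. All implied constants below are absolute, and $\beta$ is assumed large in terms of them.

\begin{lemma}\label{param}
We have $h=\sqrt\beta+O(1)$ and $\min(r,D-r)\ge\frac12\sqrt\beta-O(1)$. In particular $h$, $r$, $D-r$ and $D/h$ tend to infinity with $\beta$.
\end{lemma}

\begin{proof}
The number $\mu=n-D-1$ is the least nonnegative integer with $(\mu+\frac12)^2\ge\beta(D+\frac12)^2-\frac{\beta-1}4$. Hence, for every integer $j\ge0$,
\[\mu-j(D+1)=(\sqrt\beta-j)(D+1)-\tfrac12\sqrt\beta+O(1).\]
If $j\ge\sqrt\beta$, this is at most $-\frac12\sqrt\beta+O(1)$. If $j<\sqrt\beta$, then $\sqrt\beta-j\ge1/(2\sqrt\beta)$, so it is at least $\frac12\sqrt\beta-O(1)$. Since $\mu\equiv r\pmod{D+1}$, the lemma follows.
\end{proof}

Partition an $n$-set into \emph{hubs} $H_1,\dots,H_h$ of size $D+1$ and a set $R$ of size $r$. We build an increasing sequence of members of $\Kb(D)$, starting with the disjoint simplices $H_i$. A pair of vertices is \emph{covered} if it is an edge of the current complex. The basic operation is a form of Walkup's handle addition \cite{Wa}. Its pattern of new edges also occurs in \cite{Ku,DS,BDSS}.

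\begin{lemma}\label{handle}
Let $\{x_1,\dots,x_D\}$ and $\{c_1,\dots,c_D\}$ be disjoint free ridges of a member of $\Kb(D)$, and suppose that no pair $x_ic_j$ with $j\le i$ is covered. Adding the facets
\[\tau_i=\{x_i,\dots,x_D,c_1,\dots,c_i\},\qquad 1\le i\le D,\]
gives a member of $\Kb(D)$ whose new edges are exactly these pairs. All other free ridges stay free, and $\tau_i-v$ is a new free ridge for every $v\in\tau_i\setminus\{x_i,c_i\}$.
\end{lemma}

\begin{proof}
The star of $x_i$ gains $\tau_1,\dots,\tau_i$ in turn, each by coning a vertex new to that star over a free ridge. So it remains a stacked ball. The star of $c_j$ gains $\tau_D,\dots,\tau_j$ in the same way. Every face of a $\tau_i$ that is not contained in one of the two given ridges contains a new edge, and the edge $x_ic_i$ lies in $\tau_i$ only.
\end{proof}

We call this a \emph{handle}, and say that $x_i$ has \emph{length} $i$. Its facets triangulate a prism that meets the old complex exactly in its two ends.

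For an ordered hub $C=(c_1,\dots,c_{D+1})$ put $C_t=\{c_1,\dots,c_t\}$. Let $\rho\ne\rho'$ be free ridges with bijective \emph{labelings} $t:\rho\to[1,D]$ and $t':\rho'\to[1,D]$. A \emph{double handle} from $(\rho,\rho')$ to $C$ consists of two handles. The first goes from $\rho$ to $C-c_{D+1}$ and joins $x$ to $C_{t(x)}$. The second goes from $\rho'$ to $C-c_1$ and joins $x$ to $C\setminus C_{t'(x)}$.

We sometimes \emph{reserve} a free ridge for later use. A vertex $c$ of a hub $C$ is \emph{available} if $C-c$ is free and not reserved.

\begin{lemma}\label{bundle}
Let $C$ be an ordered hub, and $U$ a set of vertices outside $C$ with no edges to $C$. Let $\{\rho_a\}$ and $\{\rho'_a\}$, $1\le a\le p$, be two partitions of $U$ into $2p$ distinct free ridges, and let $t:U\to[1,D]$ be bijective on each of them. Suppose that, for some $\ell\le D/2$,
\begin{enumerate}[\rm(a)]
\item every $x\in U$ with $t(x)\notin[\ell,D+1-\ell]$ lies in $\rho_a\cap\rho'_a$ for some $a$;
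\item the first $\ell$ vertices of $C$ include $p$ available ones, among them $c_1$, and the last $\ell$ include $p$ available ones, among them $c_{D+1}$.
\end{enumerate}
Then all pairs between $U$ and $C$ can be covered by double handles from the pairs $(\rho_a,\rho'_a)$, labeled by $t$. The first of these uses the given order of $C$.
\end{lemma}

\begin{proof}
For each $a\ge2$, permute the first $\ell$ and the last $\ell$ vertices so that the $p$ orders have distinct available first and last vertices. This does not change $C_t$ for $t\in[\ell,D+1-\ell]$. By (a), the two handles starting at ridges that contain a given $x$ join it to complementary subsets of $C$.
\end{proof}

The next two lemmas will govern the assignment of pairs to hubs. The first uses the familiar contraction property of the transfer operator of the doubling map.

\begin{lemma}\label{flow}
Let $g:[0,m-1]\to\ZZ$ have sum zero and satisfy $|g(i+1)-g(i)|\le4$. There is a function $G:[0,2m-1]\to\ZZ$ with $|G(j+1)-G(j)|\le8$ and
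\begin{equation}\label{div}
G(2i)+G(2i+1)-G(i)-G(i+m)=g(i)\qquad(0\le i<m).
\end{equation}
\end{lemma}

\begin{proof}
Define a function $\gamma$ on the real interval $0\le x\le m$, linear between half-integers, as follows. Put $\gamma(i)=g(i)$ for $i<m$ and $\gamma(m)=g(m-1)$, and choose $\gamma(i+\frac12)$ so that $\int_i^{i+1}\gamma=g(i)$. Then $\gamma$ is $12$-Lipschitz and has integral zero. The operator
\[(\mathcal L\phi)(x)=\tfrac12\bigl(\phi(\tfrac x2)+\phi(\tfrac{x+m}2)\bigr)\]
preserves integrals and halves Lipschitz constants. Hence $\phi=\sum_{k\ge0}\mathcal L^k\gamma$ converges uniformly, is $24$-Lipschitz, and satisfies $\phi-\mathcal L\phi=\gamma$.

Integrating over unit intervals shows that $G_0(j)=\int_{j/2}^{(j+1)/2}\phi$ solves (\ref{div}). Its consecutive values differ by at most $6$. Equation (\ref{div}) prescribes the net inflows in the digraph whose $j$th arc goes from $j\bmod m$ to $\lfloor j/2\rfloor$. Round $G_0$ to an integral flow $G$.
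\end{proof}

\begin{lemma}\label{tour}
There is a tournament on $[1,h]$ with the following properties, where $\delta>0$ is an absolute constant.
\begin{enumerate}[\rm(a)]
\item The common in-neighbors of any four vertices include an interval of length at least $\delta h$.
\item Each value of $i$, and each value of $j$, occurs in $O(1)$ pairs $(i,j)$ for which exactly one of $i,i+1$ is an in-neighbor of $j$.
\item If $i<j$ and $j>h/2$, then $i\to j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $q$ from Proposition \ref{gs} with $k=12$, and put $u=\lfloor h/(4q+4)\rfloor$. For $i<j$, let $j\to i$ if $i+j\le h/2$ and $\lfloor(j-i)/u\rfloor$ is a non-square modulo $q$. Otherwise let $i\to j$. Then (c) holds. The pairs in (b) have $|i-j|$ within $1$ of a multiple of $u$, or $i+j$ within $1$ of $h/2$, so (b) holds.

Given four vertices $x$, choose $\zeta\in[1,q]$ so that the twelve numbers $\lfloor x/u\rfloor-\zeta+\epsilon$, $\epsilon\in\{-1,0,1\}$, are nonzero squares. Let $\zeta u\le w<(\zeta+1)u$. Then $w\le h/4$ and $w\neq x$. If $w<x$, then $\lfloor(x-w)/u\rfloor$ is a square. If $w>x$, then $w+x\le h/2$, and $\lfloor(w-x)/u\rfloor$ is minus a nonzero square, hence a non-square. In both cases $w\to x$.
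\end{proof}

We write $H_i\to H_j$ when $i\to j$.

\medskip
\noindent{\bf Rings.} For $1\le i\le h/4$, split $H_{4i}$ into $Y_i$ and $X_{i+1}$ with $|X_{i+1}|=4i$, and put $X_1=\emptyset$. The $i$th \emph{ring} is the cyclically ordered set
\[W_i=(H_{4i-3},\,Y_i,\,H_{4i-2},\,H_{4i-1},\,X_i),\]
each part being ordered arbitrarily. The rings are disjoint, and each has $4D$ vertices. Identify a ring with $\ZZ_{4D}$ and put
\[\lambda(a)=[a,a+D]-(a+D-1),\qquad\lambda'(a)=[a+D-1,a+2D-1]-(a+D).\]
The four \emph{blocks} $\lambda(a),\lambda'(a),\lambda(a+2D),\lambda'(a+2D)$ partition the ring. We call this partition the \emph{phase} $a\in\ZZ_{2D}$. Different phases have no common block. A phase is \emph{available} if its blocks are free, unreserved ridges.

\begin{defn}\rm
A \emph{demand} on a hub $C$ is a pair $(x,U)$ with $x\notin C$ and $U\subseteq C$. It stands for the uncovered pairs $xc$, $c\in U$, and is \emph{made by} $x$. It is \emph{full} if $U=C$. Given an order of $C$ and $t\in[1,D]$, the demand $(x,C_t)$ is \emph{positive} and $(x,C\setminus C_t)$ is \emph{negative}, with \emph{cut} $t$.

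A \emph{packet} on $C$ consists of an order of $C$, a set $T\subseteq[1,D]$ with $1\le|T|\le0.9D$, and one positive and one negative demand with cut $t$ for each $t\in T$. The positive demands are made by distinct vertices of one hub, and the negative ones by distinct vertices of another. The ridges $C-c_1$ and $C-c_{D+1}$ are reserved for this packet alone.

The \emph{load} of $C$ is the number of full demands on $C$ plus the sum of $|T|$ over its packets.
\end{defn}

\begin{lemma}\label{prepare}
We can reach a connected complex on all $n$ vertices, discard $e$ uncovered pairs, and partition the other uncovered pairs into full demands and packets, so that the following hold.
\begin{enumerate}[\rm(a)]
\item All but $O(1)$ phases of each ring are available.
\item Certain pairs of hubs are \emph{special}, and each hub lies in $O(1)$ of them. If $A\to C$ is not special, every vertex of $A$ makes a full demand on $C$.
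\item Each hub has $O(1)$ packets, and its load is divisible by $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
A pair of hubs becomes special when it is used in one of the steps below. Throughout these steps each hub has $O(1)$ unavailable vertices. We will make $O(h)$ choices of an auxiliary hub that must form non-special pairs with one or two given hubs. We always take one of the eligible hubs chosen least often so far. This keeps the number of special pairs at each hub bounded.

\smallskip
\noindent{\em Step 1: building the rings.} Put $t_0=\min(\lfloor D/2\rfloor,D-r)$. Let $\sigma=(s_0,\dots,s_D)$ be a facet with no edges to an ordered hub $C$. A \emph{square} from $\sigma$ to $C$ is the double handle from $(\sigma-s_1,\sigma-s_{t_0})$ in which $s_0$ has label $1$, $s_1$ has label $t_0$, and $s_i$ has label $i$ for $i\ge2$. It creates the facets
\begin{equation}\label{sq}
\{s_i,\dots,s_D,c_1,\dots,c_i\},\qquad2\le i\le D.
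\end{equation}
It covers all pairs between $\sigma$ and $C$ except the two demands $(s_1,C_{t_0})$ and $(s_{t_0},C\setminus C_{t_0})$, which we call its \emph{residue}. For each hub $A$ meeting $\sigma$, the vertices of $A\setminus\sigma$ make full demands on $C$.

Let $E,E'$ be consecutive complete hubs of a ring, with their ring orders. If they are adjacent in the ring, attach the square from $E$ to $E'$. Otherwise they are separated by a part $Z$ of a hub $H$, with $4\le|Z|\le D-3$. In that case attach a square from $E$ to $H$, using an order of $H$ that begins with $Z$. Then attach a square to $E'$ from the facet (\ref{sq}) with $i=|Z|$, taken in its ring order.

These squares use different pairs of hubs. Their ridges are distinct too. A complete hub uses the ridges opposite its vertices in positions $1,2,t_0+1,D+1$. For the two orders of $H_{4i}$ we can choose four distinct end vertices. The ridges needed on the facets (\ref{sq}) are free by Lemma \ref{handle}.

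Now all but at most five intervals of length $D+1$ in each ring are facets. The ridges obtained from them by omitting an interior vertex are free when created. Only $O(1)$ ridges inside each ring are used or reserved in this proof, so (a) will hold.

\smallskip
\noindent{\em Step 2: the set $R=\{y_1,\dots,y_r\}$.} Relist the hubs as $H^1,\dots,H^h$ so that consecutive ones form non-special pairs. Order $H^1=(c_1,\dots,c_{D+1})$ with available ends, and add the facets
\[\{c_{i+1},\dots,c_{D+1},y_1,\dots,y_i\},\qquad1\le i\le r.\]
Each cones a new vertex over a free ridge. Call the last one $\sigma_1$. For $j=2,\dots,h$, order $\sigma_{j-1}$ with $R$ last and with the two required ridges free, and attach a square to $H^j$. Its residue is made by vertices outside $R$. By (\ref{sq}), it creates a facet $\sigma_j$ with $R\subset\sigma_j\subset R\cup H^j$. The complex is now connected, and the only uncovered pairs meeting $R$ are the $y_ic_j$ with $j\le i$.

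Let $K\ge8$ be an absolute constant, to be fixed in Step 4. A \emph{source} on a hub $A$ consists of an order of $A$, a \emph{cut set} $T\subseteq[1,D]$, and one demand with cut $t$ for each $t\in T$. These demands have a common sign and are made by distinct vertices of one hub. The ridges opposite the first $K$ and the last $K$ vertices of $A$ are reserved. All our sources will be on different hubs.

Choose $j>1$ so that $A=H^j$ differs from $H_3$ and forms a non-special pair with $H^1$. Take a free ridge $R\cup\{a_1,\dots,a_{D-r}\}$ of $\sigma_j$. Attach a handle from it to $H^1-c_{D+1}$, in which $y_i$ has length $i$ and $a_l$ has length $r+l$. All pairs meeting $R$ are now covered. The vertices of $A$ other than the $a_l$ make full demands on $H^1$. The remaining pairs between these two hubs are the demands
\[(c_{r+1+l},\{a_1,\dots,a_l\}),\qquad1\le l\le D-r.\]
They form a positive source on $A$. Indeed $r$ and $D-r$ are large, so we can number the $a_l$, and order the rest of $A$ after them, with $K$ available vertices at each end.

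Next we turn the residues into packets. For each square to a hub $C$, choose an auxiliary hub and let its vertices make full demands on $C$. Split one of these demands into $(y,C_{t_0})$ and $(y,C\setminus C_{t_0})$. With the residue, this gives two packets with $T=\{t_0\}$. Since $t_0$ is large, we can reorder $C_{t_0}$ and its complement to give each packet its own available end vertices.

\smallskip
\noindent{\em Step 3: counting.} Write $e=e_1(D+1)+e_2$ with $0\le e_2\le D$, so that $e_1\le h$. Take two auxiliary hubs and let the vertices of the first make full demands on the second. Discard $e_1$ of these demands, and $e_2$ pairs from one more. If $e_2>0$, what remains of the last demand is a source with a single cut.

The hubs and the $r$ facets added at the start of Step 2 have $h\binom{D+1}2+rD$ edges. Moreover,
\begin{equation}\label{count}
\binom n2-h\binom{D+1}2-rD-e=(\beta+h-1)\binom{D+1}2 .
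\end{equation}
So the number of uncovered, undiscarded pairs is a multiple of $\binom{D+1}2$.

If it is an odd multiple, we add one more handle. Put $v=\lfloor D/2\rfloor$. The square from $H_2$ to $H_3$ provides a free ridge $S\cup S'$ with $S\subset H_2$, $S'\subset H_3$ and $|S|=v$. Attach a handle from it to $C-c_{D+1}$, for an auxiliary hub $C$, giving $S$ the lengths $1,\dots,v$. The other vertices of $H_2$ and $H_3$ make full demands on $C$. The uncovered pairs between $S'$ and $C$ form a positive source on $H_3$, as in Step 2. Those between $S$ and $C$ form a negative source on $C$ with cut set $[1,v]$. For this we choose the first $K$ vertices of $C$ to be available, and afterwards reorder $C\setminus C_v$.

We now have at most four sources, and the number of uncovered, undiscarded pairs is divisible by $D(D+1)$. No more handles are attached in this proof.

\smallskip
\noindent{\em Step 4: removing the sources.} Put $m=D+1$ and $b=\lfloor D/8\rfloor$. For a multiset $T$ in $[1,D]$ and $0\le i\le D$, let $f_T(i)$ be the number of elements of $T$ that are at most $i$.

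Let $A=(a_1,\dots,a_m)$ and $P$ be ordered hubs forming a non-special pair. Let $f=f(0)+f_T$ be a function with values between $b$ and $7D/8$. The \emph{wire} $(A,P,f,+)$ consists of the demands $(a_{i+1},P_{f(i)})$ on $P$, with all other pairs between the two hubs regarded as demands on $A$. The $j$th vertex of $P$ then demands $\{a_{i+1}:f(i)<j\}$. Thus $A$ receives positive demands with cuts $T$, and $m-f(D)$ full demands.

The wire $(A,P,f,-)$ is defined in the same way, starting from the demands $(a_{i+1},P\setminus P_{f(i)})$. Here $A$ receives negative demands with cuts $T$, and $f(0)$ full demands.

We use the following observation. Suppose that $O(1)$ wires go to $P$ from different hubs, and that each takes every value $O(1)$ times. Suppose that the positive and the negative wires together take the same multiset of values. Then their demands on $P$ split into $O(1)$ packets. To see this, match demands with equal cuts, group them by the two hubs that make them, and separate repeated cuts. All cuts lie between $b$ and $7D/8$, so there is room to give each packet its own available end vertices.

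Let $g_0=\sum\pm f_T$, summed over the sources with their signs. The uncovered, undiscarded pairs outside the sources come in multiples of $m$. Hence the signed sum of all cuts of the sources is divisible by $m$. Since $\sum_if_T(i)=\sum_{t\in T}(m-t)$, the mean $\bar g$ of $g_0$ is an integer. Apply Lemma \ref{flow} to $g=\bar g-g_0$.

The increments of the resulting function $G$ are a signed sum of at most $256$ indicator functions of subsets of residue classes modulo $16$. A subset of the class $c$ is the difference between its union with the class $c+8$ and that class. So $G-G(0)$ is a signed sum of at most $512$ nondecreasing functions $F$ on $[0,2m-1]$ with the following properties: $F(0)=0$, all jumps equal $1$, consecutive jumps are at least $8$ apart, and each value is taken at most $16$ times.

For each such $F$, with sign $\eta$, take five hubs $P,A^1,\dots,A^4$ that have not served in this step and carry no source, with all $\{A^l,P\}$ non-special. Order each $A^l$ with $K$ available vertices at both ends. Make wires from $A^1,\dots,A^4$ to $P$ with the functions
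\[b+F(2i),\quad b+F(2i+1),\quad b+F(i),\quad b+F(i+m)\]
and the signs $\eta,\eta,-\eta,-\eta$. The observation applies to $P$. The four functions have increments $0$ or $1$, so each $A^l$ receives a source and some full demands.

By (\ref{div}), the sum $\sum\pm f_T$ over all sources, old and new, is now constant. It vanishes at $0$, so it is zero. Thus every $t$ is a cut of equally many positive and negative sources. Match these occurrences, group them by the two sources involved, and halve each group. This gives at most $L$ \emph{lots}, where $L\ge4$ is an absolute constant independent of $K$. A lot consists of a positive source, a negative source, and a set $T$ of at most $\lceil D/2\rceil$ common cuts. The cut set of each source is partitioned by its lots. We fix
\[K=2L,\qquad B=K\ZZ\cap[K,m-K].\]

Consider a lot with set $T$, whose positive and negative sources are on $A$ and $A'$. Choose auxiliary hubs $Q,Q'$, and use the orders of the sources to make the wires
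\[(A,Q,b+f_T+f_B,-),\qquad(A',Q,b+f_T+f_B,+),\]
\[(A,Q',b+f_B,+),\qquad(A',Q',b+f_B,-).\]
These functions take each value at most $2K$ times, so the observation applies to $Q$ and $Q'$. On $A$, the negative demands from $Q$ have as cuts the multiset union of $T$ and $B$. They form one packet with the source demands whose cuts are in $T$, and another with the positive demands from $Q'$. The same holds on $A'$, with signs reversed. All sources have now been used up.

We must still distribute the ridges reserved on $A$ among its packets. The at most $L$ packets of the first kind have disjoint cut sets. If we list them by increasing least cut, the $l$th has least cut at least $l$. Give it the vertex $a_l$. The at most $L$ packets with cut set $B$ receive distinct vertices from $a_{L+1},\dots,a_{2L}$. Moving the assigned vertex to the front does not change any demand of its packet. The other end of $A$, and both ends of $A'$, are treated in the same way.

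\smallskip
\noindent{\em Step 5: the loads.} For $1\le j<h$ put $A=H_j$ and $A'=H_{j+1}$, and do the following twice. Order $A$ and $A'$ with available ends, choose auxiliary hubs $Q,Q'$, and make the wires
\[(A,Q,b+f_B,-),\qquad(A',Q,b+f_B,+),\]
\[(A,Q',b+s+f_B,+),\qquad(A',Q',b+s+f_B,-).\]
Here $s$ is an integer with $0\le s\le D/2$, to be chosen. As before, these wires give full demands and $O(1)$ packets. They add $m-s$, $m+s$, $m$, $m$ to the loads of $A,A',Q,Q'$, respectively.

Turn every non-special pair of hubs into full demands, as prescribed in (b). The sum of the two parameters $s$ belonging to $j$ can have any residue modulo $D$. Choose the parameters successively so that the loads of $H_1,\dots,H_{h-1}$ are divisible by $D$. The number of uncovered, undiscarded pairs is $m$ times the sum of all loads, and is divisible by $Dm$. So the load of $H_h$ is divisible by $D$ as well.
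\end{proof}

A handle attached at a ridge inside a given hub or ring covers $\binom{D+1}2$ new pairs meeting that hub or ring. There are only $O(hD^2)$ such pairs. We will also reserve only $O(1)$ ridges inside each hub or ring. Hence, from now on, each hub has $O(h)$ unavailable vertices and each ring has $O(h)$ unavailable phases. Recall that $h/D\to0$.

The next lemma covers the pairs between a ring and a hub, and creates a prescribed free ridge along the way.

\begin{lemma}\label{service}
Let $W$ be a ring and $A$ a hub disjoint from it, with no edges between them. All pairs between $W$ and $A$ can be covered by handles that start at the blocks of two phases.

Suppose also that $S\subset A$ and $I\subset W$ satisfy $1\le|S|\le0.9D$ and $|S|+|I|=D$. We can make $S\cup I$ a new free ridge in each of the following cases.
\begin{enumerate}[\rm(a)]
\item $I$ is an interval starting at $a$, and the phases $a,a+2$ are available.
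\item $I$ is an interval ending at $a-1$, and the phases $a,a-2$ are available.
\item $|S|\ge D/10$, and $I$ lies in an interval of length $|I|+1$.
\end{enumerate}
In cases {\rm(a)} and {\rm(b)} the two phases used are the ones named.
\end{lemma}

\begin{proof}
Take available phases $a$ and $a+2$, and pair each block of the first with its translate by $2$. A block has exactly two vertices outside its translate, which we call \emph{loose}. They are $a,a+1$ for $\lambda(a)$, and $a+D-1,a+D+2$ for $\lambda'(a)$. They lie in the translate of the preceding block.

Label each block of phase $a$ bijectively by $[1,D]$, using the same two labels on the loose vertices of all four blocks. Take these two labels between $D/20$ and $19D/20$. The labeling is then bijective on the blocks of phase $a+2$ too. Lemma \ref{bundle} applies with $\ell=\lfloor D/20\rfloor$ and any order of $A$ with available ends. This proves the first assertion.

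Suppose that $I\subset\lambda(a)$ receives the labels greater than $|S|$. Order $A$ with available ends outside $S$, and with $S$ immediately after $c_1$. The handle from $\lambda(a)$ then has the facet $\tau_{|S|+1}=\{c_1\}\cup S\cup I$. Its ridge $S\cup I$ is free by Lemma \ref{handle}.

It remains to arrange such a labeling. In case (a) we have $I\subset\lambda(a)$, and $I$ contains both loose vertices. Give them labels between $0.9D+1$ and $19D/20$. Case (b) follows by reflecting the ring, which preserves the family of phases. In case (c), at least $D/10-3$ values of $a$ satisfy $I\subseteq[a+2,a+D-2]$. Choose one with $a$ and $a+2$ available. The loose vertices of $\lambda(a)$ are then outside $I$, and we give them labels between $D/20$ and $D/10$.
\end{proof}

\begin{lemma}\label{finish}
All the demands in Lemma \ref{prepare} can be covered by handles, without covering any other pair.
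\end{lemma}

\begin{proof}
Say that a ring $W$ \emph{feeds} a hub $C$ if every hub $A$ meeting $W$ satisfies $A\to C$ and forms a non-special pair with $C$. Then every vertex of $W$ makes a full demand on $C$. By Lemmas \ref{tour}(a) and \ref{prepare}(b), any four hubs are fed by at least $\delta h/5$ common rings.

Suppose that a vertex of a hub $A$ makes a demand on $C$ but lies in no ring that feeds $C$. There are three possibilities. First, some hub whose index is within $4$ of that of $A$ equals $C$ or forms a special pair with $C$. Second, $A\to C$ but some such hub is not an in-neighbor of $C$. Third, $A\to C$ and the vertex lies in no ring. In the third case $A$, and therefore $C$ by Lemma \ref{tour}(c), is among the last four hubs. By Lemmas \ref{tour}(b) and \ref{prepare}(b), each $A$ and each $C$ occurs in $O(1)$ such pairs $(A,C)$.

A \emph{piece} of $C$ is a nonempty set of at most $0.9D$ vertices of one hub, all making full demands on $C$. Divide the vertices whose full demands on $C$ do not come from feeding rings into $O(1)$ pieces.

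\smallskip
\noindent{\em Choosing rings.} A pair $(W,C)$ with $W$ feeding $C$ is initially \emph{intact}. To \emph{take a ring} for $C$ and at most three other hubs means to choose a ring that forms an intact pair with each of these hubs. Those pairs then cease to be intact. The pairs with the other hubs are covered at once by Lemma \ref{service}, which lowers their loads by $4D$. The other hubs will always be those containing the pieces, or the vertices of the packet, being processed.

Each hub $C$ will take at most $\kappa$ rings, where $\kappa$ is an absolute constant. We never take the same ring more than $\lceil10\kappa/\delta\rceil$ times. This rule excludes at most $\delta h/10$ rings. New pieces arise only inside rings that have been taken, $O(1)$ at a time, and each piece is processed at most twice. So each hub is involved in $O(1)$ choices in total, and a ring can always be taken.

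We treat the hubs $C$ one at a time.

\smallskip
\noindent{\em Packets.} Let the positive and negative demands of a packet with cut set $T$ be made by $S\subset A$ and $S'\subset A'$. Take a ring $W$ for $C,A,A'$. Choose an interval $I=[a,a'-1]$ of length $D-|T|$ for which the phases $a,a+2,a',a'-2$ are available. These four phases are distinct.

By Lemma \ref{service}(a) and (b), we create free ridges $S\cup I$ and $S'\cup I$. Attach a double handle from them to $C$, with the order of the packet. Label $S$ and $S'$ by their cuts, and label $I$ in the same way in both ridges. This covers the packet and the demands of $I$ on $C$, and lowers the load by $D$. Divide $W\setminus I$ into $O(1)$ further pieces of $C$.

\smallskip
\noindent{\em Pieces.} When its packets are gone, $C$ has pieces $S_1,\dots,S_k$ with $k=O(1)$. Its other demands come from intact pairs, so $\sum|S_l|$ is divisible by $D$. If $k=0$ we pass to the next hub. Otherwise we take $k+1$ rings and partition their union with $S_1\cup\dots\cup S_k$ into free ridges, which we reserve.

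We process the pieces in turn, and keep a \emph{carry} of vertices not yet placed in ridges. The carry is initially empty. After each step it consists of two pieces of size at least $D/10$, lying in two complete hubs of the last ring taken. Its total size is then at least $D/2$ and less than $3D/2$.

To process $S_l$, take a ring $W=W_i$ for $C$ and the hubs containing $S_l$ and the pieces of the carry. These hubs are distinct. For each of these one or three pieces $S$, mark an interval of length $D-|S|$ in $W$. Place the intervals consecutively, with the interval $[a,a'-1]$ for $S_l$ last. At least $D$ and fewer than $4D$ vertices of $W$ remain. From them remove the blocks $\lambda(a'),\lambda'(a'),\lambda(a'+2D)$ in this order, stopping as soon as the remainder $J$ has fewer than $3D/2$ vertices. Then $|J|\ge D/2$, and $J$ is an interval with at most one point missing.

We are free to rotate this whole arrangement around $W$. For at least $D/20$ consecutive rotations, $J$ lies in $H_{4i-2}\cup H_{4i-1}$ and has between $D/10$ and $0.9D$ vertices in each of these hubs. Choose such a rotation for which the three distinct phases $a,a+2,a'$ are available, and reserve the blocks of phase $a'$. Apply Lemma \ref{service}(a) to $S_l$, and then Lemma \ref{service}(c) to the pieces of the carry. Each piece now forms a free ridge with its interval. The set $J$ becomes the new carry.

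After $S_k$ has been processed, the size of the carry is divisible by $D$, so it equals $D$. Let its pieces be $S$ and $S'$. Take one more ring and reserve an available phase $a$. Split $\lambda(a)$ into an initial part of size $D-|S|$ and a final part of size $D-|S'|$. By Lemma \ref{service}(c), we make these parts into free ridges with $S$ and $S'$. Together with the other three blocks of the phase, they complete the partition.

Carry out this procedure twice, with different rings. Extend each partition to the rings used for the other, by an available phase in each ring. We obtain two partitions of one set $U$ into $2p$ distinct free ridges, where $p=O(1)$. The set $U$ accounts for all remaining demands on $C$ except those from intact pairs.

The elements of $U$ are the edges of a $D$-regular bipartite multigraph on the parts of the two partitions. Split it into $D$ perfect matchings. At least $D/p!\ge2p$ of them induce the same bijection between the parts, which we write as $\rho_a\mapsto\rho'_a$. Label the matchings by $[1,D]$, giving $2p$ of these the $p$ smallest and the $p$ largest labels. Order $C$ with $p$ available vertices at each end. Lemma \ref{bundle}, with $\ell=p$, covers all pairs between $U$ and $C$.

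When all hubs have been treated, cover the remaining intact pairs by the first assertion of Lemma \ref{service}.
\end{proof}

\begin{proof}[\bf Proof (Theorem \ref{thmB})]
Lemmas \ref{prepare} and \ref{finish} give a connected complex $N\in\Kb(D)$ with $n$ vertices and exactly $e$ missing edges. By (\ref{count}), it has $\beta+h-1$ handles. The $r$ facets added at the start of Step 2 do not change the homotopy type. So $N$ is homotopy equivalent to a connected graph with $h$ vertices and $\beta+h-1$ edges, and $\beta_1(N)=\beta$.

The complex $M=\partial N$ belongs to $\mathcal K(d)$ and has the same $2$-skeleton as $N$. It is therefore connected, has $n$ vertices, and satisfies $\beta_1(M)=\beta$. Proposition \ref{kalai} identifies its topological type.
\end{proof}

\begin{cor}
Let $\beta\ge\beta_0$.
\begin{enumerate}[\rm(a)]
\item For $d\ge2\beta$, a tight neighborly triangulated $d$-manifold with $\beta_1=\beta$ exists if and only if {\rm(\ref{pell})} has an integer solution $f_0$.
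\item Tight neighborly triangulations with $\beta_1=\beta$ exist in infinitely many dimensions if and only if $\beta$ is not a square.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) is the case $e=0$ of Theorem \ref{thmB}. If $\beta$ is a square, the left side of (\ref{pell}) factors over $\ZZ$, so there are only finitely many solutions.

Otherwise take a unit $\varepsilon>1$ of norm $1$ in $\ZZ[\sqrt\beta]$. Then $\varepsilon^2\equiv1\pmod2$. Hence $X+Y\sqrt\beta=(1+\sqrt\beta)\varepsilon^{2j}$ gives odd positive solutions of $X^2-\beta Y^2=1-\beta$, with $Y\to\infty$ as $j\to\infty$. Put $2d+3=Y$ and $2f_0-2d-3=X$, and apply (a).
\end{proof}

\begin{remark}\rm
The constant $\beta_0$ given by the proof is very large, and we have not computed it. Theorem \ref{thmA} shows that it must exceed $3$. For the finitely many non-squares $\beta$ with $5\le\beta<\beta_0$, we do not know whether infinitely many dimensions occur. Theorem \ref{thmB} does not address $d<2\beta$, and does not prescribe whether the manifold is orientable.
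\end{remark}

\end{document}
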